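\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[A sharp criterion for chemotaxis on metric graphs]{A sharp boundedness criterion for Keller--Segel systems on compact metric graphs}
\author{Claude}
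\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Keller--Segel system $u_t=(D(u)u_x-S(u)v_x)_x$, $\tau v_t=v_{xx}-v+u$ on a compact metric graph with Neumann--Kirchhoff vertex conditions. For every graph and every $\tau\ge0$ we prove that all solutions are global and bounded if and only if $\int_1^\infty sD(s)/S(s)\,ds=\infty$. The positive functions $D$ and $S$ need not be monotone or of polynomial growth. The sufficiency part allows signal-dependent sensitivities and logistic-type sources, and extends the global well-posedness theorem of Shemtaga, Shen and Sukhtaiev from the sensitivity $\chi u$ to an optimal class. If the integral converges and $S$ grows at least linearly, blow-up occurs in finite time for every $\tau\geq 0$. The criterion is new even on an interval, where it shows that there is no critical mass anywhere on the critical line. This answers a question of Cao and Fuest.
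\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Overview}
A population that secretes its own attractant is subject to two opposing effects. Random motion spreads it out, while drift up the gradient of the attractant draws it together. The Keller--Segel model records this competition in the flux $-Du_x+Sv_x$, where $u$ is the population density, $v$ is the concentration of the attractant, $D$ is the diffusivity and $S$ is the chemotactic sensitivity. If the habitat is a network of thin fibers, the model is posed on a metric graph.

Shemtaga, Shen and Sukhtaiev \cite{SSS} developed a well-posedness theory on arbitrary compact graphs for $D\equiv1$. Their local result \cite[Theorem 1.1]{SSS} admits sensitivities of any polynomial growth, but their global result \cite[Theorem 1.2]{SSS} is confined to $S=\chi u$. In this paper we determine which sensitivities lead to global bounded solutions, allowing nonlinear diffusion as well. For $S=S(u)>0$ and in the absence of sources, the answer is
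\begin{equation}\label{crit}
\int_1^\infty\frac{sD(s)}{S(s)}\,ds=\infty,
\end{equation}
whatever the graph and the relaxation time of the attractant. To see where \eqref{crit} comes from, consider a monotone profile with zero flux in a field of constant strength $|v_x|=A$. The mass it carries between the heights $a$ and $b$ is $A^{-1}\int_a^b sD(s)/S(s)\,ds$. So \eqref{crit} says that an infinitely high spike of this kind would need infinite mass.

\subsection{Description of the model on graphs}
Let $\Gamma=(\cV,\cE)$ be a connected metric graph with finitely many edges, each of finite length. Derivatives are taken edge by edge, $|A|$ is the length of a set $A\subset\Gamma$, and $\|\cdot\|_p$ is the norm of $L^p(\Gamma)$. Integrals without a domain are over $\Gamma$. The Neumann--Kirchhoff conditions for a function $z$ are
\begin{equation}\label{NK}
z\text{ is continuous on }\Gamma,\qquad \sum_{e\sim\vartheta}\partial_\nu z_e(\vartheta)=0\quad\text{for all }\vartheta\in\cV,
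\end{equation}
where $\partial_\nu$ is the derivative pointing into the edge and a loop contributes both of its ends. We write $H^1(\Gamma)$ for the continuous functions that are $W^{1,2}$ on each edge. The Laplacian $\Delta=\partial_x^2$ is defined on the functions that are $W^{2,2}$ on each edge and satisfy \eqref{NK}. An interval with Neumann conditions is the case of a single edge.

For $\tau\geq0$ we consider
\begin{equation}\label{KS}
\begin{cases}
u_t=\big(D(u)u_x-S(u,v)v_x\big)_x+g(u,v),& t>0,\ x\in\Gamma,\\
\tau v_t=v_{xx}-v+u,& t>0,\ x\in\Gamma,\\
u(0)=u_0,\quad \tau v(0)=\tau v_0,
\end{cases}
\end{equation}
with $u$ and $v$ subject to \eqref{NK}. A \emph{solution} on $[0,T_*)$ is a pair of non-negative functions that satisfies \eqref{KS} almost everywhere and whose components belong to
\[
\bE_T:=W^{1,2}\big((0,T),L^2(\Gamma)\big)\cap L^2\big((0,T),\dom\Delta\big)\subset C\big([0,T],H^1(\Gamma)\big)
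\]
for all $T<T_*$. It is \emph{classical} if $u,v$, their first derivatives, and $u_{xx},v_{xx}$ are continuous on $(0,T_*)\times\overline e$ for every edge $e$.

\begin{hypothesis}\label{H1}
The functions $D:[0,\infty)\to(0,\infty)$ and $S:[0,\infty)^2\to\mathbb R$ have locally Lipschitz first derivatives, and $g:[0,\infty)^2\to\mathbb R$ is locally Lipschitz. For some $k\ge0$ and all $s,r\ge0$,
\[
S(0,r)=0,\qquad g(0,r)\ge0,\qquad g(s,r)\le k(1+s).
\]
\end{hypothesis}

Under Hypothesis \ref{H1}, non-negative data $u_0,v_0\in H^1(\Gamma)$ determine a unique maximal solution on an interval $[0,\Tm)$, and this solution is classical; see Proposition \ref{local}. The next hypothesis is the form of \eqref{crit} suited to the general system \eqref{KS}.

\begin{hypothesis}\label{H2}
There is a continuous function $\Sigma:[1,\infty)\to(0,\infty)$ such that
\begin{enumerate}
\item[(a)] for each $R>0$ there is $C_R>0$ with $|S(s,r)|+|\partial_rS(s,r)|\le C_R\Sigma(s)$ for $s\ge1$ and $0\le r\le R$;
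\item[(b)] $\int_1^\infty sD(s)/\Sigma(s)\,ds=\infty$;
\item[(c)] either $\inf\Sigma>0$, or there is $s_0$ such that $g(s,r)\le0$ for all $s\ge s_0$, $r\geq0$.
\end{enumerate}
\end{hypothesis}

\subsection{Main results}
We begin with global well-posedness.

\begin{theorem}\label{main1}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\tau\ge0$. For all non-negative $u_0,v_0\in H^1(\Gamma)$, system \eqref{KS} has a unique global solution, and this solution is classical. If $\sup_{t\ge0}\|u(t)\|_1<\infty$, then
\begin{equation}\label{bdd}
\sup_{t\ge0}\big(\|u(t)\|_\infty+\|v(t)\|_\infty\big)<\infty.
\end{equation}
In particular, \eqref{bdd} holds if $g\le0$, or if $g(s,r)\le k_1-k_2s$ with $k_1,k_2>0$.
\end{theorem}

The second theorem shows that the integral condition cannot be weakened, for any $D$ and $S$, on any graph, or for any $\tau$.

\begin{theorem}\label{main2}
Assume Hypothesis \ref{H1} with $g\equiv0$ and $S=S(s)>0$ for $s>0$. Let $\tau\ge0$.

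(1) If \eqref{crit} holds, then every solution of \eqref{KS} is global and satisfies \eqref{bdd}.

(2) Suppose that \eqref{crit} fails. Let $\varphi\in H^1(\Gamma)$ be positive and non-constant with $\int\varphi=1$. Then there is $M_*>0$, independent of $\tau$, such that for $M\ge M_*$ the solution with data $u_0=M\varphi$, $v_0=M(I-\Delta)^{-1}\varphi$ satisfies
\[
\sup_{0\le t<\Tm}\|u(t)\|_\infty=\infty.
\]
If in addition $\liminf_{s\to\infty}S(s)/s>0$, then $\Tm<\infty$.
\end{theorem}

For the usual power laws this reads as follows.

\begin{corollary}\label{power}
Let $g\equiv0$, $D(s)=(1+s)^{m-1}$ and $S(s)=s(1+s)^{q-1}$ with $m,q\in\mathbb R$, and let $\tau\geq0$. All solutions of \eqref{KS} are global and bounded if and only if $q\le m+1$. If $q>m+1$ and $q\ge1$, some solutions blow up in finite time.
\end{corollary}

\begin{remark}\label{rem1}
Let $D\equiv1$. Theorem \ref{main1} covers $S(u,v)=\chi(v)u^2\log(e+u)$ for every $\chi\in C^2([0,\infty))$, with no restriction on the mass. In contrast, for $S=u^2\log^{1+\varepsilon}(e+u)$, $\varepsilon>0$, and $g\equiv0$, Theorem \ref{main2} gives finite-time blow-up.

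Theorem \ref{main1} also applies to rougher data whenever a local theory is available. A non-negative classical solution is a solution in our sense from any positive time on, so by uniqueness it coincides with the global one. Thus, under Hypotheses \ref{H1} and \ref{H2}, the non-negative solutions of \eqref{KS} constructed from $L^p$ data in \cite[Theorem 1.1]{SSS} have $\Tm=\infty$. The choice $S=\chi s$, $\Sigma(s)=s$ recovers the global existence and boundedness in \cite[Theorem 1.2]{SSS}.
\end{remark}

\begin{remark}
When \eqref{crit} fails, we do not decide whether blow-up occurs for small masses. Nor do we decide whether it occurs in finite time if $\liminf_{s\to\infty}S(s)/s=0$. Some lower bound on $S$ is needed for finite-time blow-up, since on an interval solutions are global if $S$ is bounded and $D$ decays at most algebraically; see \cite[Section 1]{CaoF}.
\end{remark}

We now compare these results with earlier work. On graphs, global existence for $D\equiv1$ and linear sensitivity is proved in \cite{CC,ES,SSS}; the case of an interval goes back to \cite{OY}. On an interval, boundedness in the subcritical range $q<m+1$ is contained in \cite{TW}, following \cite{HW}. For $S(s)=s$, condition \eqref{crit} says that $D$ is not integrable at infinity. Cie\'slak and Lauren\c cot \cite{CL1,CL3} found this dividing line for the one-dimensional Smoluchowski--Poisson simplification.

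The critical line $q=m+1$ has been harder. In higher dimensions the analogous line carries a critical mass. On an interval, there is none at the point $m=0$, by Cie\'slak and Fujie \cite{CF} and Bieganowski, Cie\'slak, Fujie and Senba \cite{BCFS}. Cie\'slak, Fujie and Hosono \cite{CFH} proved global existence for $m=-1$ and listed the remaining critical exponents as open. The work closest to ours is by Cao and Fuest \cite{CaoF}, who ask whether the absence of a critical mass is a general phenomenon in one dimension. They prove boundedness for $m\le-1$ if $\tau=1$, and for $m\le-1$ or $m>0$ if $\tau=0$. Corollary \ref{power} answers their question affirmatively for all $m$ and $\tau$. This includes the fully parabolic system with linear diffusion and quadratic sensitivity.

As for blow-up in the fully parabolic system on an interval with $S(s)=s$, the paper \cite{CL2} obtains it in finite time for small $\tau$, large mass and sufficiently weak diffusion. The preprint \cite{C} addresses integrable $D$ with arbitrary $\tau$ and mass, but only unboundedness. Theorem \ref{main2} gives finite-time blow-up for all $\tau$.

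Several of our tools are classical. We use De Giorgi truncations and compare mass concentration functions, as D\'iaz and Nagai \cite{DN} did for parabolic--elliptic chemotaxis. Stationary barriers built from a divergent integral go back to Nagumo \cite{N}, and are used for a critical nonlocal equation in \cite{KNV}. Deducing blow-up from low initial energy and a lower bound on the dissipation follows Winkler \cite{W1,W2}. The difficulty specific to $\tau>0$ is that the mass bound does not control $\|v_x\|_\infty$. We get around this by splitting $v$ at a length scale given by the measure of a superlevel set of $u$.

\smallskip
{\bf Outline of the paper.} Section \ref{sec:split} contains semigroup bounds and the splitting of $v$. Section \ref{sec:local} gives the local theory. Theorem \ref{main1} is proved in Section \ref{sec:global}, and Theorem \ref{main2} and Corollary \ref{power} in Section \ref{sec:blow}. Appendix \ref{app} collects standard facts about function spaces and linear equations on graphs.

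\section{$L^p$--$L^q$ estimates and a splitting of the attractant}\label{sec:split}

Put $L:=I-\Delta$ and $E(\sigma):=e^{-\sigma L}$. In this section $C$ depends only on $\Gamma$. Estimates of the following kind are obtained from the heat kernel in \cite[Theorem 1.3]{SSS}. The cases we need follow from the spectral theorem.

\begin{lemma}\label{semi}
For $j\in\{0,1,2\}$, $p_1\in\{1,2\}$, $p_2\in\{2,\infty\}$, $\sigma>0$ and $f\in L^2(\Gamma)$,
\[
\|\partial_x^jE(\sigma)f\|_{p_2}\le C\sigma^{-\frac j2-\frac12\left(\frac1{p_1}-\frac1{p_2}\right)}e^{-\sigma/2}\|f\|_{p_1}.
\]
\end{lemma}

\begin{proof}
Let $z=E(\sigma)f$. Since $L\ge I$ is self-adjoint, for $0\le j\le3$ we have
\[
\|\partial_x^jz\|_2\le\|L^{j/2}z\|_2\le C\sigma^{-j/2}e^{-\sigma/2}\|f\|_2 .
\]
By \eqref{agmon}, $\|\partial_x^jz\|_\infty^2\le C\|L^{j/2}z\|_2\|L^{(j+1)/2}z\|_2$ for $j\le2$. This settles $p_1=2$. The case $j=0$, $p_2=\infty$ gives by duality $\|E(\sigma)f\|_2\le C\sigma^{-1/4}e^{-\sigma/2}\|f\|_1$. Writing $E(\sigma)=E(\sigma/2)E(\sigma/2)$ then settles $p_1=1$.
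\end{proof}

\begin{lemma}\label{split}
Let $f:(0,\infty)\to L^2(\Gamma)$ be bounded and measurable with $\|f(\sigma)\|_1\le M$, and let $v=\int_0^\infty E(\sigma)f(\sigma)\,d\sigma$. Then
\begin{equation}\label{vbasic}
\|v\|_\infty+\|v_x\|_2\le CM .
\end{equation}
For every $\lambda>0$ one can write $v=v^\flat+v^\sharp$ with $v^\flat\in\dom\Delta$, $v^\sharp\in H^1(\Gamma)$ and
\begin{equation}\label{vsplit}
\|\Delta v^\flat\|_\infty\le CM\lambda^{-1},\qquad\|v^\flat_x\|_\infty\le CM\lambda^{-1/2},\qquad\|v^\sharp_x\|_2\le CM\lambda^{1/2}.
\end{equation}
If moreover $\|f(\sigma)\|_\infty\le K$ for all $\sigma$, then
\begin{equation}\label{vtop}
\|v^\sharp_x\|_\infty\le C(MK\lambda)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{semi} with $p_1=1$ gives \eqref{vbasic}, since $\sigma^{-1/2}e^{-\sigma/2}$ and $\sigma^{-3/4}e^{-\sigma/2}$ are integrable. Let $v^\sharp$ and $v^\flat$ be the parts of the integral over $(0,\lambda^2)$ and $(\lambda^2,\infty)$. As $e^{-\sigma/2}\le C\sigma^{-1/4}$, the three norms in \eqref{vsplit} are at most $CM$ times
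\[
\int_{\lambda^2}^\infty\sigma^{-3/2}d\sigma,\qquad\int_{\lambda^2}^\infty\sigma^{-5/4}d\sigma,\qquad\int_0^{\lambda^2}\sigma^{-3/4}d\sigma,
\]
respectively. For \eqref{vtop}, take $j=1$, $p_1=2$, $p_2=\infty$ and use $\|f(\sigma)\|_2\le(MK)^{1/2}$.
\end{proof}

\section{Local existence of classical solutions}\label{sec:local}

The local theorem of \cite{SSS} assumes linear diffusion and polynomial growth. We need a version without these restrictions.

\begin{proposition}\label{local}
Assume Hypothesis \ref{H1}, and let $u_0,v_0\in H^1(\Gamma)$ be non-negative. Then \eqref{KS} has a unique maximal solution, defined on an interval $[0,\Tm)$ with $0<\Tm\le\infty$. Moreover:
\begin{enumerate}
\item if $u_0>0$ on $\Gamma$, then $u>0$ on $[0,\Tm)\times\Gamma$;
\item the solution is classical, and $u,v\in C^1((0,\Tm),H^1(\Gamma))$;
\item if $\Tm<\infty$, then $\sup_{t<\Tm}\|u(t)\|_\infty=\infty$.
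\end{enumerate}
\end{proposition}

\begin{proof}
Extend $D$ and $S$ to negative arguments, keeping their regularity and the properties $D>0$ and $S(0,\cdot)=0$. Extend $g$ by $g(s,r):=g(s_+,r_+)$. We use the norms \eqref{norms}.

\smallskip\noindent{\bf Step 1. Existence and uniqueness.}
Write the first equation as $u_t=D(u_0)\Delta u+N(u,v)$, where
\[
N(u,v)=(D(u)-D(u_0))\Delta u+D'(u)u_x^2-(\partial_sS)u_xv_x-(\partial_rS)v_x^2-S\Delta v+g.
\]
Let $\cB=\{u\in\bE_T:u(0)=u_0,\ \|u\|_{\bE_T}\le R\}$. Below, $C_0$ and $C_1$ depend on the data only through a bound for their $H^1$ norms, $C_R$ may also depend on $R$, and $T\le1$ is small in terms of $R$. By \eqref{small}, $\|u(t)-u_0\|_\infty\le C_RT^{1/4}\le1$ for $u\in\cB$.

Let $v[u]$ be the solution of the second equation of \eqref{KS} for given $u\in\cB$. By \eqref{maxreg} if $\tau>0$, and from $v[u]=L^{-1}u$ if $\tau=0$,
\begin{equation}\label{vu}
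\|v[u]\|_{\bF_T}\le C_0,\qquad\|v[u_1]-v[u_2]\|_{\bF_T}\le C_0\sup_t\|u_1-u_2\|_2\le C_0T^{1/2}\|u_1-u_2\|_{\bE_T}.
\end{equation}
Take $R\ge C_0$. For $u,u_i\in\cB$ and $\|v_i\|_{\bF_T}\le R$, the inequalities \eqref{small} give
\begin{align}
\|N(u,v[u])\|_{L^2L^2}&\le C_1+C_RT^{1/4},\label{Nb}\\
\|N(u_1,v_1)-N(u_2,v_2)\|_{L^2L^2}&\le C_R\big(T^{1/4}\|u_1-u_2\|_{\bE_T}+\|v_1-v_2\|_{\bF_T}\big).\label{Nl}
\end{align}
Here $C_1$ accounts for the terms $S\Delta v$ and $g$; every other term gains a factor $T^{1/4}$.

Map $u\in\cB$ to the solution of $z_t=D(u_0)\Delta z+N(u,v[u])$, $z(0)=u_0$. By \eqref{maxreg} and \eqref{vu}--\eqref{Nl}, this is a contraction of $\cB$ if $R$ is chosen large and then $T$ small. The existence time depends only on a bound for the $H^1$ norms of the data. Any two solutions lie in a common ball $\cB$, so the same estimates give uniqueness. Continuation yields the maximal solution.

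\smallskip\noindent{\bf Step 2. Signs.}
On a compact time interval we have $|S(u,v)|\le C|u|$, and $\|v_x\|_\infty^2$ is integrable in time by \eqref{small}. Test the first equation with $-u_-$, where $u_-=\max\{-u,0\}$. Since $g\ge0$ on $\{u<0\}$, Young's inequality gives
\[
\frac d{dt}\|u_-\|_2^2\le C\|v_x\|_\infty^2\|u_-\|_2^2 .
\]
Hence $u\ge0$. Testing the second equation with $-v_-$ gives $v\ge0$.

Now let $u_0>0$. Since $g(u,v)\ge-Cu$, testing with $-(u+\varepsilon)^{-3}$ gives
\[
\frac d{dt}\int(u+\varepsilon)^{-2}\le C\big(1+\|v_x\|_\infty^2\big)\int(u+\varepsilon)^{-2},
\]
with $C$ independent of $\varepsilon>0$. Thus $\int u(t)^{-2}<\infty$. As $u(t)$ is H\"older continuous with exponent $1/2$, it has no zeros. This proves (1).

\smallskip\noindent{\bf Step 3. Regularity.}
We use Angenent's parameter trick \cite{A}. For $\lambda$ near $1$, the pair $(u^\lambda,v^\lambda)(t):=(u,v)(\lambda t)$ solves \eqref{KS} with the same data and with the additional right-hand sides $(1-\lambda^{-1})\partial_tu^\lambda$ and $\tau(1-\lambda^{-1})\partial_tv^\lambda$. These are $O(|\lambda-1|)$ in $L^2L^2$. For small $T$, \eqref{maxreg}, \eqref{vu} and \eqref{Nl} therefore give
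\[
\|u^\lambda-u\|_{\bE_T}+\|v^\lambda-v\|_{\bE_T}\le C|\lambda-1|.
\]
Divide by $\lambda-1$ and let $\lambda\to1$. By weak compactness, $tu_t,\,tv_t\in\bE_T\subset C([0,T],H^1(\Gamma))$. The argument can be restarted at any time, with $T$ locally uniform, so $u,v\in C^1((0,\Tm),H^1(\Gamma))$.

On $(0,\Tm)\times\overline e$, the function $v_{xx}=\tau v_t+v-u$ is now continuous, and hence so is $v_x$. The flux $J=D(u)u_x-Sv_x$ is continuous in time with values in $L^2(\Gamma)$, and $J_x=u_t-g$ is continuous. Hence $J$, then $u_x$, and then $u_{xx}$ are continuous. This proves (2).

\smallskip\noindent{\bf Step 4. Continuation.}
Suppose that $\Tm<\infty$ and $u$ is bounded. Then $\|v\|_{\bF_T}$ stays bounded as $T\uparrow\Tm$. So $v$ is bounded in $H^1(\Gamma)$, and $\|\Delta v\|_2^2$, $\|v_x\|_\infty^2$ and $\|v_x\|_4^4$ are integrable on $(0,\Tm)$. The function $z=\int_0^uD(s)\,ds$ belongs to $\bE_T$ for $T<\Tm$ and satisfies
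\[
z_t=D(u)(\Delta z-f),\qquad|f|=|(Sv_x)_x-g|\le C\big(1+|z_x||v_x|+v_x^2+|\Delta v|\big).
\]
Therefore
\[
\frac d{dt}\|z_x\|_2^2=-2\int z_t\Delta z\le C\|f\|_2^2\le C\|v_x\|_\infty^2\|z_x\|_2^2+C\big(1+\|v_x\|_4^4+\|\Delta v\|_2^2\big).
\]
By Gronwall's inequality, $u$ is bounded in $H^1(\Gamma)$. Step 1 then extends the solution beyond $\Tm$, a contradiction. This proves (3).
\end{proof}

\section{Global well-posedness and proof of Theorem \ref{main1}}\label{sec:global}

\subsection{Outline of the proof}
The theorem follows from an a priori estimate.

\begin{proposition}\label{apriori}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $0<T\le\Tm$. If $\|u(t)\|_1$ is bounded on $[0,T)$, then so is $\|u(t)\|_\infty+\|v(t)\|_\infty$.
\end{proposition}

We follow the distribution function of $u$ and the mass above a given level,
\[
\mu(t,s):=|\{u(t)>s\}|,\qquad w(t,s):=\int(u(t)-s)_+=\int_s^\infty\mu(t,s')\,ds'.
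\]
Lemma \ref{key} shows that a weighted average of $w(t,\cdot)$ over an interval of levels cannot grow while the corresponding layer of $u$ is thin. Lemma \ref{dyadic} combines this with a discrete maximum principle over dyadic levels. Because the integral in Hypothesis \ref{H2}(b) diverges, it finds a level above which there is little mass at all times. Lemma \ref{top} converts this into a pointwise bound by a second comparison, over a continuum of levels.

\subsection{Level set estimates}
Throughout this subsection we are in the setting of Proposition \ref{apriori}. The solution is bounded near $t=0$, so we may move the origin of time slightly forward. By Proposition \ref{local}, we may thus assume that the solution is classical up to $t=0$ and that $f_0:=Lv(0)$ is bounded. For $\tau>0$, Duhamel's formula and the identity $E(t/\tau)v(0)=\int_{t/\tau}^\infty E(\sigma)f_0\,d\sigma$ give
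\begin{equation}\label{rep}
v(t)=\int_0^\infty E(\sigma)f(\sigma)\,d\sigma,\qquad f(\sigma):=\begin{cases}u(t-\tau\sigma),&\tau\sigma\le t,\\ f_0,&\tau\sigma>t.\end{cases}
\end{equation}
The formula also holds for $\tau=0$, where it says that $v=L^{-1}u$.

Fix $M>0$ with $\|f_0\|_1\le M$ and $\|u(t)\|_1\le M$ on $[0,T)$. Lemma \ref{split} applies to $v(t)$, and in particular $0\le v\le CM$. After multiplying $\Sigma$ by a constant, we may assume that
\begin{equation}\label{maj}
|S(s,r)|+|\partial_rS(s,r)|\le\Sigma(s)\qquad\text{for $s\ge1$ and all values $r$ taken by $v$}.
\end{equation}
Let
\[
a_0:=\max\big\{1,\ s_0,\ M/|\Gamma|,\ \|u(0)\|_\infty,\ \|f_0\|_\infty\big\},\qquad h:=\frac D\Sigma,\qquad\rho:=\frac D{\Sigma^2},
\]
where $s_0$ is omitted if $\inf\Sigma>0$. For a bounded open set $O\subset(a_0,\infty)$, write $h(O):=\int_Oh$ and $\rho(O):=\int_O\rho$, and define
\[
\Phi_O(z):=\int_O(z-s)_+\rho(s)\,ds,\qquad Y_O(t):=\int\Phi_O(u(t))=\int_Ow(t,s)\rho(s)\,ds .
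\]
The function $Y_O$ is $C^1$, with $Y_O'=\int\Phi_O'(u)u_t$. By dominated convergence, $Y_O'$ is the sum of $Y_I'$ over the components $I$ of $O$.

\begin{lemma}\label{key}
There is $\delta>0$ with the following property. Let $t\in[0,T)$ and $I=(a,b)$, where $a_0\le a<b\le\max u(t)$. Then $Y_I'(t)\le0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\mu(t,a)\le\delta h(I)$;
\item[(ii)] $|\{a<u(t)<b\}|\le\delta h(I)$, and $u\le8a$ on $[0,t]\times\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $t$ from the notation. The constants $B$ below are independent of $t$, $I$ and $\delta$. Let $A:=\{a<u<b\}$ and $y:=\one_Ah(u)|u_x|$. We have $\Phi_I'(u)\in H^1(\Gamma)$ with derivative $\one_A\rho(u)u_x$, and $\rho D=h^2$. So \eqref{ibp} gives
\begin{equation}\label{Yid}
Y_I'=-\|y\|_2^2+\int_A\rho(u)S(u,v)u_xv_x+\int\Phi_I'(u)g(u,v).
\end{equation}

\emph{The dissipation.} Since $\min u\le M/|\Gamma|\le a$ and $\max u\ge b$, the function $\int_a^{\min\{\max\{u,a\},b\}}h$ takes both values $0$ and $h(I)$. The modulus of its derivative is $y$. By \eqref{osc},
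\begin{equation}\label{diss}
h(I)\le\|y\|_1\le|A|^{1/2}\|y\|_2 .
\end{equation}

\emph{The source.} We have $0\le\Phi_I'(u)\le\rho(I)\one_{\{u>a\}}$. If $g\le0$ for $s\ge s_0$, the last term of \eqref{Yid} is non-positive. If $\inf\Sigma>0$, then $\rho(I)\le h(I)/\inf\Sigma$, and $g\le2ku$ on $\{u>a\}$. In both cases the term is at most $Bh(I)$.

\emph{The drift.} Take any $\lambda\ge\mu(a)$, noting that $\mu(a)>0$, and split $v=v^\flat+v^\sharp$ as in Lemma \ref{split}. Put
\[
\psi:=\int_I\one_{\{s<u\}}\rho(s)S(s,v)\,ds,\qquad\widetilde\psi:=\int_I\one_{\{s<u\}}\rho(s)\partial_rS(s,v)\,ds .
\]
Then $\psi\in H^1(\Gamma)$ and $\psi_x=\one_A\rho(u)S(u,v)u_x+\widetilde\psi v_x$. By \eqref{maj},
\[
|\psi|,\ |\widetilde\psi|\le h(I)\one_{\{u>a\}},\qquad\one_A\rho(u)|S(u,v)u_x|\le y .
\]
Integrate by parts in the term containing $v^\flat$, and use \eqref{vbasic} and \eqref{vsplit}:
\begin{align*}
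\int_A\rho Su_xv_x&=\int_A\rho Su_xv^\sharp_x-\int\psi\,\Delta v^\flat-\int\widetilde\psi\,v_xv^\flat_x\\
&\le\int y|v^\sharp_x|+CM\,h(I)\frac{\mu(a)}\lambda+CM^2h(I)\Big(\frac{\mu(a)}\lambda\Big)^{1/2}\\
&\le\frac12\|y\|_2^2+\frac12\int_A|v^\sharp_x|^2+Bh(I).
\end{align*}
Together with \eqref{Yid} and \eqref{diss}, this yields
\begin{equation}\label{Yineq}
Y_I'\le-\frac{h(I)^2}{2|A|}+\frac12\int_A|v_x^\sharp|^2+Bh(I).
\end{equation}

In case (i) choose $\lambda=\mu(a)$. Then $\int_A|v^\sharp_x|^2\le B\mu(a)\le B\delta h(I)$ by \eqref{vsplit}.

In case (ii) choose $\lambda=M/a$, which is at least $\mu(a)$ by Chebyshev's inequality. The function $f$ in \eqref{rep} is bounded by $K=8a$, so \eqref{vtop} gives $\|v^\sharp_x\|_\infty\le CM$. Hence $\int_A|v^\sharp_x|^2\le B|A|\le B\delta h(I)$.

In both cases $|A|\le\delta h(I)$, and \eqref{Yineq} becomes $Y_I'\le\big(-\frac1{2\delta}+B\delta+B\big)h(I)$. This is negative for small $\delta$.
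\end{proof}

We fix this $\delta$ for the rest of the section.

\begin{lemma}\label{dyadic}
There is $a\ge4a_0$ such that
\begin{equation}\label{thin}
w(t,a/2)\le\frac{\delta a}2\,h\big((a,2a)\big)\qquad\text{for all }t\in[0,T).
\end{equation}
\end{lemma}

\begin{proof}
By Hypothesis \ref{H2}(b), the series $\sum_n2^nh((2^na_0,2^{n+1}a_0))$ diverges, and so it diverges along the even or the odd indices. Hence there is $a_*\in\{a_0,2a_0\}$ such that, with
\[
b_j:=4^ja_*,\qquad I_j:=(b_j,2b_j),\qquad\varepsilon_j:=\frac\delta6\,b_jh(I_j)\qquad(j\ge0),
\]
we have $\sum_j\varepsilon_j=\infty$. Choose $n\geq1$ with $\varepsilon_1+\dots+\varepsilon_n\ge M$, and put $R_j:=\sum_{j<i\le n}\varepsilon_i$ for $0\le j\le n$. Let $J$ be the smallest index in $\{1,\dots,n\}$ with $R_J<2\varepsilon_J$. It exists because $R_n=0$. Then
\begin{equation}\label{Rj}
R_0\ge M,\qquad R_j\ge2\varepsilon_j\quad(1\le j<J),\qquad R_{J-1}<3\varepsilon_J .
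\end{equation}

Let $y_j(t):=Y_{I_j}(t)/\rho(I_j)$. This is an average of the non-increasing function $w(t,\cdot)$ over $I_j$, so $w(t,2b_j)\le y_j(t)\le w(t,b_j)$. Since $2b_{j-1}=b_j/2$, for $j\geq1$ we get
\begin{equation}\label{gap}
y_{j-1}(t)-y_j(t)\ge w(t,b_j/2)-w(t,b_j)\ge\frac{b_j}2\,\mu(t,b_j).
\end{equation}

We claim that $z(t):=\max_{0\le j<J}(y_j(t)-R_j)$ is never positive. We have $z(0)\le0$, because $u(0)\le a_0$. Suppose that $z(t)>0$, and let $j$ be any index at which the maximum is attained. Then $j\ge1$, since $y_0\le M\le R_0$. Maximality gives $y_{j-1}-y_j\le R_{j-1}-R_j=\varepsilon_j$, so by \eqref{gap}
\begin{equation}\label{mub}
b_j\mu(t,b_j)\le2\varepsilon_j,\qquad\text{that is,}\qquad\mu(t,b_j)\le\frac\delta3\,h(I_j).
\end{equation}
By \eqref{mub} and \eqref{Rj},
\[
b_j\mu(t,b_j)\le R_j<y_j(t)\le w(t,b_j)\le\big(\max u(t)-b_j\big)_+\,\mu(t,b_j).
\]
Therefore $\max u(t)>2b_j$, and Lemma \ref{key}(i) gives $y_j'(t)\le0$. Thus the right derivative of $z$ is non-positive whenever $z>0$, which proves the claim.

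In particular, $w(t,b_J/2)\le y_{J-1}(t)\le R_{J-1}<3\varepsilon_J$. This is \eqref{thin} with $a=b_J$.
\end{proof}

\begin{lemma}\label{top}
With $a$ as in Lemma \ref{dyadic}, one has $u\le2a$ on $[0,T)\times\Gamma$.
\end{lemma}

\begin{proof}
For $s\ge a/2$ define
\[
\overline\mu(s):=\delta\int_{\min\{s,2a\}}^{2a}h(s')\,ds',\qquad\overline w(s):=\int_s^\infty\overline\mu(s')\,ds'.
\]
Then $\overline w\ge0$ is $C^1$ and vanishes for $s\ge2a$. By \eqref{thin},
\begin{equation}\label{left}
\overline w(a/2)\ge\frac a2\,\overline\mu(a)\ge w(t,a/2)\qquad\text{for all }t\in[0,T).
\end{equation}
Let $t_1\in(0,T)$ be such that $u\le4a$ on $[0,t_1]\times\Gamma$. We show that in fact $u\le2a$ there. Since $\max u(t)$ is continuous and $u(0)\le a_0$, this proves the lemma.

Consider the continuous function
\[
Z(t):=\int_{a/2}^{4a}\big(w(t,s)-\overline w(s)\big)_+\rho(s)\,ds,\qquad Z(0)=0 .
\]
Fix $t\in(0,t_1]$. The set $O:=\{s>a/2:w(t,s)>\overline w(s)\}$ is open and contained in $(a/2,4a)$. Let $I=(\alpha,\beta)$ be one of its components. Since $w(t,\cdot)>0$ on $I$, we have $\beta\le\max u(t)$.

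The function $w(t,\cdot)-\overline w$ is positive on $I$ and vanishes at both endpoints; if $\alpha=a/2$, this uses \eqref{left}. So its right derivative at $\alpha$ is non-negative and its left derivative at $\beta$ is non-positive. That is,
\[
|\{u(t)>\alpha\}|\le\overline\mu(\alpha),\qquad|\{u(t)\ge\beta\}|\ge\overline\mu(\beta).
\]
Subtracting, we get $|\{\alpha<u(t)<\beta\}|\le\overline\mu(\alpha)-\overline\mu(\beta)\le\delta h(I)$. Also $u\le4a\le8\alpha$ on $[0,t]\times\Gamma$. Lemma \ref{key}(ii) gives $Y_I'(t)\le0$, and summing over the components gives $Y_O'(t)\le0$.

For $t'<t$ we have $Z(t')\ge\int_O(w(t',s)-\overline w(s))\rho(s)\,ds$, with equality at $t'=t$. Hence $Z(t)-Z(t')\le Y_O(t)-Y_O(t')$, and
\[
\limsup_{t'\uparrow t}\frac{Z(t)-Z(t')}{t-t'}\le Y_O'(t)\le0 .
\]
This holds for every $t\in(0,t_1]$, so $Z$ is non-increasing and vanishes on $[0,t_1]$. In particular $w(t,2a)\le\overline w(2a)=0$, which means that $u(t)\le2a$.
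\end{proof}

Lemma \ref{top} and the bound $v\le CM$ prove Proposition \ref{apriori}.

\subsection{Proof of Theorem \ref{main1}}
Integrating the first equation of \eqref{KS} gives
\[
\frac d{dt}\int u=\int g(u,v)\le k|\Gamma|+k\int u .
\]
So the mass is bounded on bounded time intervals. If $\Tm$ were finite, Proposition \ref{apriori} with $T=\Tm$ would contradict Proposition \ref{local}(3). Hence $\Tm=\infty$. If the mass is bounded on $[0,\infty)$, Proposition \ref{apriori} with $T=\infty$ gives \eqref{bdd}. Finally, the mass is non-increasing if $g\le0$, and is at most $\max\{\int u_0,\,k_1|\Gamma|/k_2\}$ if $g\le k_1-k_2s$. \qed

\section{Blow-up and proof of Theorem \ref{main2}}\label{sec:blow}

\subsection{Outline of the proof}
In this section $g\equiv0$, $S=S(s)>0$ for $s>0$, $h:=D/S$, and
\[
\Pi:=\int_1^\infty sh(s)\,ds<\infty .
\]
We consider a solution with $u_0>0$. Then $u>0$, and the mass $M=\int u$ is conserved. The usual Lyapunov functional is bounded from below, as was observed on an interval in \cite{CL2}. We show that low energy forces $v_x$ to be of order $M$. On the other hand, an approximate first integral shows that $v_x$ is bounded independently of $M$ when the dissipation is small. For large $M$ the energy must therefore decrease at a definite rate, which cannot go on forever.

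\subsection{Estimates for the energy and its dissipation}
Define
\[
G(s):=\int_s^\infty(s'-s)h(s')\,ds',\qquad P(s):=\int_1^{\max\{s,1\}}s'h(s')\,ds'\qquad(s>0).
\]
Then $G\ge0$, $G''=h$, $G\le\Pi$ on $[1,\infty)$, and $0\le P\le\Pi$. Put $\xi:=(G'(u)-v)_x=h(u)u_x-v_x$, so that $u_t=(S(u)\xi)_x$. Let
\[
\cF:=\int\Big(G(u)-uv+\frac{v_x^2+v^2}2\Big),\qquad\cD:=\int\big(S(u)\xi^2+\tau v_t^2\big),\qquad\Lambda:=\int_{\{u>1\}}\frac{u^2}{S(u)} .
\]

\begin{lemma}\label{energy}
The function $\cF$ is continuous on $[0,\Tm)$, satisfies $\cF'=-\cD$ for $t>0$, and obeys
\begin{equation}\label{Flow}
\cF\ge-\frac{M^2}{2|\Gamma|}-M\|v_x\|_1+\frac12\|v_x\|_2^2\ge-\frac{M^2}{2|\Gamma|}-\frac{M^2|\Gamma|}2 .
\end{equation}
\end{lemma}

\begin{proof}
Continuity is clear. By Proposition \ref{local} and \eqref{ibp},
\[
\cF'=\int(G'(u)-v)u_t+\int(v-u-\Delta v)v_t=-\cD .
\]
Let $\bar v$ be the mean of $v$. Then $\int uv\le M\bar v+M\|v_x\|_1$ by \eqref{osc}, and
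\[
\frac12\int v^2-M\bar v\ge\frac{|\Gamma|}2\bar v^2-M\bar v\ge-\frac{M^2}{2|\Gamma|}.
\]
Since $G\ge0$, the first inequality in \eqref{Flow} follows. The second follows from $\|v_x\|_1\le|\Gamma|^{1/2}\|v_x\|_2$.
\end{proof}

\begin{lemma}\label{grad}
There is $C_\Gamma$, depending only on $\Gamma$, such that for $0<t<\Tm$
\[
\|v_x\|_\infty^2\le C_\Gamma\big(1+\Pi+\tau\cD+(\cD\Lambda)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Fix $t$ and let $W:=\|v_x\|_\infty$. On each edge, the function $Q:=\frac12v_x^2-\frac12v^2+P(u)$ is Lipschitz, and almost everywhere
\[
Q_x=v_x(\tau v_t-u)+\one_{\{u>1\}}u(\xi+v_x)=\tau v_xv_t+\one_{\{u>1\}}u\xi-\one_{\{u\le1\}}uv_x .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Theta}
\Theta:=\|Q_x\|_1\le W(|\Gamma|\tau\cD)^{1/2}+(\cD\Lambda)^{1/2}+W|\Gamma| .
\end{equation}

For an edge $e$, let $V_e$ be the maximum of $v$ on $\overline e$, attained at $x_e$, and let $W_e:=\max_{\overline e}|v_x|$. On $\overline e$ we have $Q\le Q(x_e)+\Theta$ and $0\le v\le V_e$. Hence $v_x^2\le v_x(x_e)^2+2\Pi+2\Theta$ there, and
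\[
W_e\le|v_x(x_e)|+\beta,\qquad\beta:=(2\Pi+2\Theta)^{1/2}.
\]

If $x_e$ is an interior point, then $v_x(x_e)=0$. Otherwise $x_e$ is a vertex $\vartheta$ and $\partial_\nu v_e(\vartheta)\le0$. By \eqref{NK}, $|\partial_\nu v_e(\vartheta)|$ is at most the sum of the positive inward derivatives of $v$ at $\vartheta$. An edge $e'$ with a positive inward derivative at $\vartheta$ has $V_{e'}>v(\vartheta)=V_e$, and it has at most two ends at $\vartheta$. In either case,
\[
W_e\le\beta+2\sum_{e':\,V_{e'}>V_e}W_{e'} .
\]
Number the edges so that $V_{e_1}\ge V_{e_2}\ge\cdots$. By induction, $W_{e_i}\le3^{i-1}\beta$. Thus $W^2\le2\cdot9^{|\cE|}(\Pi+\Theta)$. Now insert \eqref{Theta} and absorb the two terms containing $W$ by Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Part (1) is Theorem \ref{main1} with $\Sigma=S$.

For part (2), note that $L^{-1}$ is positive definite and fixes constants. Since $\varphi$ is non-constant and $\int\varphi=1$,
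\[
\int\varphi\,L^{-1}\varphi=\frac1{|\Gamma|}+4\kappa\qquad\text{for some }\kappa>0 .
\]
Choose $M_*$ so that
\[
M_*\min\varphi\ge1,\qquad\kappa M_*^2\ge\Pi|\Gamma|,\qquad\Big(\frac{\kappa M_*}{|\Gamma|}\Big)^2\ge C_\Gamma(2+\Pi).
\]
Let $M\ge M_*$. The data $u_0=M\varphi$ and $v_0=ML^{-1}\varphi$ are non-negative, and $u_0\geq1$. For all $t\in[0,\Tm)$,
\[
\cF(t)\le\cF(0)=\int G(M\varphi)-\frac{M^2}2\int\varphi\,L^{-1}\varphi\le-\frac{M^2}{2|\Gamma|}-\kappa M^2 .
\]
By \eqref{Flow}, $\|v_x\|_1\ge\kappa M$, and so $\|v_x\|_\infty\ge\kappa M/|\Gamma|$. Lemma \ref{grad} now gives
\[
\tau\cD+(\cD\Lambda)^{1/2}\ge1\qquad\text{on }(0,\Tm).
\]

Suppose that $\Lambda\le\Lambda_*<\infty$ on $(0,\Tm)$. At each time either $\tau\cD\ge1/2$ or $\Lambda_*\cD\ge1/4$, so $(2\tau+4\Lambda_*)\cD\ge1$. By Lemma \ref{energy}, the total decrease of $\cF$ is at most $M^2|\Gamma|/2$. Therefore
\begin{equation}\label{Tfin}
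\Tm\le M^2|\Gamma|(\tau+2\Lambda_*)<\infty .
\end{equation}

If $u$ were bounded, then $\Lambda$ would be bounded, and \eqref{Tfin} would contradict Proposition \ref{local}(3). So $u$ is unbounded. If $\liminf_{s\to\infty}S(s)/s>0$, then $S(s)\ge cs$ on $[1,\infty)$ for some $c>0$. In this case $\Lambda\le M/c$, and \eqref{Tfin} gives $\Tm<\infty$. \qed

\begin{proof}[Proof of Corollary \ref{power}]
Here $sD(s)/S(s)=(1+s)^{m-q}$, so \eqref{crit} holds exactly when $q\le m+1$. Moreover, $\liminf_{s\to\infty}S(s)/s>0$ exactly when $q\ge1$. Now apply Theorem \ref{main2}.
\end{proof}

\appendix
\section{Functional spaces and linear equations on metric graphs}\label{app}

The operator $\Delta$ is self-adjoint and non-positive in $L^2(\Gamma)$, with form $-\|z_x\|_2^2$ and form domain $H^1(\Gamma)$; see \cite[Section 1.4]{BK}. If $y$ is $W^{1,2}$ on each edge, then the corresponding inequality on intervals gives
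\begin{equation}\label{agmon}
\|y\|_\infty^2\le C\|y\|_2\big(\|y\|_2+\|y_x\|_2\big).
\end{equation}
Integration along a simple path gives
\begin{equation}\label{osc}
\max y-\min y\le\|y_x\|_1,\qquad y\in H^1(\Gamma).
\end{equation}
For $\eta,c\in H^1(\Gamma)$ and $z\in\dom\Delta$,
\begin{equation}\label{ibp}
\int\eta\,(cz_x)_x=-\int c\,\eta_xz_x ,
\end{equation}
because the boundary terms at a vertex $\vartheta$ add up to a multiple of $\sum_{e\sim\vartheta}\partial_\nu z_e(\vartheta)=0$.

We abbreviate $L^2((0,T),L^p(\Gamma))$ to $L^2L^p$ and set
\begin{equation}\label{norms}
\|z\|_{\bF_T}:=\sup_{0\le t\le T}\|z(t)\|_{H^1}+\|\Delta z\|_{L^2L^2},\qquad\|z\|_{\bE_T}:=\|z\|_{\bF_T}+\|z_t\|_{L^2L^2}.
\end{equation}
The second norm is equivalent to the Hilbert norm of $\bE_T$, and $\frac d{dt}\|z_x\|_2^2=-2\int z_t\Delta z$ for $z\in\bE_T$.

Let $d\in C(\Gamma)$ be positive. The operator $d\Delta$ is self-adjoint and non-positive in $L^2(\Gamma,dx/d)$, with form domain $H^1(\Gamma)$. By the spectral theorem, for $z_0\in H^1(\Gamma)$ and $f\in L^2L^2$ the problem $z_t=d\Delta z+f$, $z(0)=z_0$, has a unique solution in $\bE_T$. Testing with $z_t/d$ gives
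\begin{equation}\label{maxreg}
\|z\|_{\bE_T}\le C\big(\|z_0\|_{H^1}+\|f\|_{L^2L^2}\big),
\end{equation}
where $C$ depends only on upper bounds for $d$, $1/d$ and $T$. For $\tau>0$, the same holds for $\tau z_t=\Delta z-z+f$, as one sees by considering $e^{t/\tau}z$.

Finally, let $T\le1$. Apply \eqref{agmon} to $z(t)-z(0)$, using $\|z(t)-z(0)\|_2\le T^{1/2}\|z_t\|_{L^2L^2}$, and also to $z_x$. This gives
\begin{equation}\label{small}
\begin{gathered}
\sup_{0\le t\le T}\|z(t)-z(0)\|_\infty\le CT^{1/4}\|z\|_{\bE_T},\qquad\|z_x\|_{L^2L^\infty}\le CT^{1/4}\|z\|_{\bF_T},\\
\|z_x\widetilde z_x\|_{L^2L^2}\le CT^{1/4}\|z\|_{\bF_T}\|\widetilde z\|_{\bF_T},
\end{gathered}
\end{equation}
where the last inequality follows from the second, and $C$ depends only on $\Gamma$.

\end{document}
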